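\documentclass{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\e}{\epsilon}
\newcommand{\de}{\delta}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cS}{\mathcal S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\jr}{\langle r\rangle}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\Riem}{\operatorname{Rm}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\begin{document}

\title[Hardy's Uncertainty Principle on Cartan--Hadamard manifolds]{Hardy's Uncertainty Principle with the optimal constant on Cartan--Hadamard manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Hardy's uncertainty principle, with the Euclidean constant, for Schr\"odinger evolutions with potentials on every Cartan--Hadamard manifold whose curvature tensor and its first covariant derivative are bounded. No symmetry, pinching or model at infinity is assumed, and the constant is optimal on each of these manifolds. We also find the best Gaussian rate at intermediate times, a spectral form of the principle and a uniqueness theorem for non-linear equations.
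\end{abstract}
\maketitle

\section{Introduction}

This paper is about unique continuation for the Schr\"odinger evolutions
\begin{equation}\label{E:eq}
\partial_tu=i\left(\triangle u+V(x,t)u\right),\ \text{in}\ M\times[0,T],
\end{equation}
where $(M,g)$ is a Cartan--Hadamard manifold of dimension $n\ge 2$. That is, $M$ is complete and simply connected, and its sectional curvatures are non-positive. Throughout we assume that
\begin{equation}\label{E:bg}
\sup_M\left(|\Riem|+|\nabla\Riem|\right)<+\infty .
\end{equation}
This class contains the hyperbolic spaces, all symmetric spaces of non-compact type, the Damek--Ricci spaces and the universal cover of every closed manifold of non-positive curvature. We fix a point $o$ in $M$, set $r=d(o,\cdot)$ and write $\|\cdot\|$ for the norm of $L^2(M)$. We want to know for which positive $\alpha$ and $\beta$ a non-zero solution can satisfy
\begin{equation}\label{E:decay}
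\|e^{r^2/\beta^2}u(0)\|+\|e^{r^2/\alpha^2}u(T)\|<+\infty .
\end{equation}

For free waves in $\R^n$, the answer is a restatement of Hardy's theorem \cite{Ha} on a function and its Fourier transform:

\vspace{0.1cm}
\emph{A free wave satisfying \eqref{E:decay} vanishes if $T/\alpha\beta>1/4$, and it need not vanish if $T/\alpha\beta<1/4$.}
\vspace{0.1cm}

Escauriaza, Kenig, Ponce and Vega extended this to two classes of bounded potentials in $\R^n$, first for $T/\alpha\beta>1/2$ in \cite{EKPV1} and then for $T/\alpha\beta>1/4$ in \cite{EKPV2}. Their proofs rest on convexity properties of weighted $L^2$-norms.

On curved spaces the question has mostly been studied where a Fourier transform is available. Hardy's theorem holds on semisimple Lie groups and their symmetric spaces \cite{SS}, \cite{CSS} and on certain solvable groups \cite{ACDS}. Its version for free waves was proved by Chanillo \cite{Ch} on complex semisimple groups and by Pasquale and Sundari \cite{PS} on symmetric spaces of non-compact type. The convexity method has been applied to variable coefficient perturbations of the Euclidean equation in \cite{FLY} and \cite{FSWZZ}. The work closest to the present one is that of Miao, Song and Zhou \cite{MSZ}, who carry that method to a class of negatively curved manifolds. To our knowledge, the constant $1/4$ had not been reached for general bounded time-independent potentials even on hyperbolic space, and no form of the principle was known under \eqref{E:bg} alone, even for $V\equiv 0$.

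We show that the threshold is $1/4$ on all these manifolds. The potential is bounded and complex-valued, and one of the following conditions is assumed:
\begin{itemize}
\item[(A)] $V(x,t)=V_1(x)+V_2(x,t)$, where $V_1$ is bounded and real-valued and $r^jV_2$ is bounded for every $j\ge 0$.
\item[(B)] $\lim_{\rho\to+\infty}\int_0^T\|V(t)\|_{L^\infty(r>\rho)}\,dt=0$ and $u$ is in $L^\infty([0,T],H^1(M))$.
\end{itemize}

\begin{theorem}\label{T:main}
Let $u$ in $C([0,T],L^2(M))$ satisfy \eqref{E:eq} and \eqref{E:decay}, and let \textup{(A)} or \textup{(B)} hold. If $T/\alpha\beta>1/4$, then $u\equiv 0$.
\end{theorem}

In the sequel $\cH=\triangle+V_1$, with $V_1$ bounded and real-valued.

\begin{theorem}\label{T:sharp}
Let $w\ne 0$ in $L^2(M)$ have compact support and let $\re z>0$. Then $\|e^{ar^2}e^{z\cH}w\|$ is finite for $a<\re\frac1{4z}$ and infinite for $a>\re\frac 1{4z}$. Moreover, whenever $T/\alpha\beta<1/4$, the equation $\partial_tu=i\cH u$ has a non-zero solution satisfying \eqref{E:decay}.
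\end{theorem}

Thus curvature does not move the threshold in either direction. Below the threshold, the proof of Theorem \ref{T:main} gives the decay at intermediate times.

\begin{theorem}\label{T:interior}
Let $u$ and $V$ be as in Theorem \ref{T:main}, but with $T/\alpha\beta\le 1/4$. Then
\[
\sup_{[0,T]}\|e^{(a(t)-\e)r^2}u(t)\|<+\infty,\ \text{for all}\ \e>0,
\]
where
\[
a(t)=\frac{T^2}{\beta^2(T-t)^2+2\sqrt{\alpha^2\beta^2-16T^2}\;t(T-t)+\alpha^2t^2}\,.
\]
\end{theorem}

This is the rate found for $\R^n$ in \cite[Theorem 3]{EKPV2}. When $T/\alpha\beta<1/4$, the solutions of Theorem \ref{T:sharp} show that it cannot be raised at any time, on any $M$.

The next result is Hardy's theorem in its original form, with the spectral theorem in place of the Fourier transform.

\begin{theorem}\label{T:spectral}
Let $a,s>0$. If $w$ is in the domain of $e^{-s\cH}$, $e^{ar^2}w$ is in $L^2(M)$ and $as>1/4$, then $w\equiv 0$. This fails when $as<1/4$.
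\end{theorem}

In $\R^n$ with $V_1\equiv 0$, the first hypothesis says that $e^{s|\xi|^2}\widehat w$ is in $L^2$. Finally, condition (B) gives a non-linear application. Here $C_0(M)$ is the space of continuous functions tending to zero at infinity.

\begin{theorem}\label{T:nls}
Let $\mathcal N:\C\to\C$ be $C^1$ in the real sense, with $\mathcal N(0)=0$ and $d\mathcal N(0)=0$. Let $u_1$ and $u_2$ in $C([0,T],H^1(M)\cap C_0(M))$ solve $i\partial_tu+\triangle u=\mathcal N(u)$. If $u=u_1-u_2$ satisfies \eqref{E:decay} with $T/\alpha\beta>1/4$, then $u_1\equiv u_2$.
\end{theorem}

The guiding idea comes from \cite{EKPV2}. Suppose that $u(t)$ is known to decay like $e^{-a(t)r^2}$, and that
\begin{equation}\label{E:F}
F(a)=\frac1a\left(\ddot a-\frac{3\dot a^2}{2a}+32a^3\right)>0 .
\end{equation}
Then the positivity of a commutator forces a strictly better rate. One keeps improving the rate until it solves $F(a)=0$ or blows up, and in the second case $u\equiv0$. Three obstacles appear when this is attempted on $M$.

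The first is the weight. The commutator contains the Hessian and the bi-Laplacian of the weight. Although $\Hess r^2\ge 2g$, there is no useful bound for $\triangle^2r^2$: in non-positive curvature horospheres are $C^2$ \cite{HI}, but they need not be $C^3$ \cite{BBB}. Regularizing convex functions is a classical device \cite{GW}, but here it is exactly critical. Smoothing $r^2$ at scale $\sqrt s$ lowers its Hessian by $O(sr)$ and leaves a bi-Laplacian of size $O(r/s)$. The constant $1/4$ requires these to be $o(1)$ and $o(r^2)$, and no choice of $s$ achieves both. The missing gain comes from the uniform continuity of $\triangle r$ (Lemmas \ref{L:uc} and \ref{L:Q}).

The second is to start the process, for which some Gaussian decay is needed at all times. In $\R^n$, for decaying potentials, this relies on the Fourier analytic estimate of \cite{KPV}. We show instead that the $k$th roots of the moments of $u(t)$ are almost convex in $t$, uniformly for large $k$ (Lemmas \ref{L:poly}--\ref{L:start}).

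The third is the improvement itself. In \cite{EKPV2} it is obtained from the translated weights $a(t)|x+b(t)\xi|^2$ by integrating in $\xi$, and $M$ has no translations. We lower the known weight slightly and add a bounded term which increases to a quadratic one, in the manner of Froese and Herbst's work on eigenfunctions \cite{FH} (Lemma \ref{L:improve}).

\section{Some Lemmas}

We write $(f,h)=\int_Mf\overline h$, $\jr=(1+r^2)^{1/2}$ and $L=\partial_t-i\triangle$. Constants are denoted by $N$. The function $r^2$ is smooth, and the Hessian comparison theorem gives
\begin{equation}\label{E:comp}
2g\le\Hess r^2\le N\jr g,\qquad 0\le \Hess r\le Ng\ \ \text{for}\ r\ge1,
\end{equation}
with $N$ independent of $o$. The injectivity radius is infinite and the curvature is bounded. Hence there are harmonic coordinates on balls of a fixed size in which $g$ is uniformly $C^{1,1/2}$ \cite{JK}. So the interior Schauder estimates hold with uniform constants, and so does
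\begin{equation}\label{E:grad}
|\nabla v(x)|\le N\sup_{B_\rho(x)}\left(\rho^{-1}|v|+\rho|\triangle v|\right),\quad 0<\rho\le1 .
\end{equation}

The first Lemma is a uniform version of the argument for the $C^2$ regularity of horospheres in \cite{HI}.

\begin{lemma}\label{L:uc}
The function $\triangle r$ is uniformly continuous in $\{r\ge1\}$. For each $\e>0$ there is $N_\e$ such that
\begin{equation}\label{E:uc}
|\triangle r^2(x)-\triangle r^2(x_0)|\le\langle r(x_0)\rangle\left(\e+N_\e\,d(x,x_0)^2\right),\ \text{for all}\ x,x_0\in M.
\end{equation}
\end{lemma}

\begin{proof}
Fix $\ell\ge1$ and a point $x$ with $r(x)\ge\ell+1$. Let $\sigma$ be the unit speed ray from $o$ through $x$, and set $p=\sigma(r(x)-\ell)$. Along $\sigma$ and beyond $p$, let $U$ and $U_\ell$ be the Hessians of $r$ and of $d(p,\cdot)$ on $\dot\sigma^\perp$, written in a parallel frame. We have $U\ge0$. Also $W=U_\ell-U\ge0$, because $d(p,\cdot)-r$ attains its minimum on that part of $\sigma$. Both Hessians solve the same Riccati equation, so
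\[
\dot W=-W^2-UW-WU .
\]
Testing on an eigenvector, the largest eigenvalue $\lambda$ of $W$ satisfies $\dot\lambda\le-\lambda^2$ almost everywhere. Thus $\lambda\le1/\ell$ at $x$, and
\[
|\triangle r(x)-\Gamma_\ell(\nabla r(x))|\le (n-1)/\ell .
\]
Here $\Gamma_\ell(v)=\operatorname{tr}\dot Y(0)Y(0)^{-1}$, where $Y$ is the Jacobi matrix along the geodesic with unit velocity $v$ at time $0$, with $Y(-\ell)=0$ and $\dot Y(-\ell)=I$.

Since $\Riem$ is bounded, geodesic segments of length $\ell$ and parallel frames along them depend on $v$ in a Lipschitz way, with a constant depending only on $\ell$ and $M$. Since $\nabla\Riem$ is bounded, so do the coefficients of the Jacobi equation. Moreover $|Y(0)^{-1}|\le1/\ell$ in non-positive curvature. Hence $\Gamma_\ell$ is Lipschitz on the unit tangent bundle, and $\Gamma_\ell(\nabla r)$ has bounded gradient in $\{r\ge1\}$ by \eqref{E:comp}. As $\ell$ is arbitrary and $\{1\le r\le \ell+2\}$ is compact, $\triangle r$ is uniformly continuous.

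Now $\triangle r^2=2+2r\triangle r$ gives \eqref{E:uc} when $d(x,x_0)$ is smaller than some $\de_\e>0$. Otherwise \eqref{E:uc} follows from \eqref{E:comp}.
\end{proof}

Lemma \ref{L:Q} provides the substitute for $|x|^2$. The symbols $o$ and $O$ refer to $r\to+\infty$.

\begin{lemma}\label{L:Q}
There is $Q$ in $C^\infty(M)$ such that, in all of $M$,
\begin{equation}\label{E:Q1}
r^2\le Q\le r^2+1,\qquad 3Q\le|\nabla Q|^2\le\tfrac92Q,\qquad\Hess Q\ge\tfrac32g,
\end{equation}
and
\begin{equation}\label{E:Q2}
\begin{gathered}
|\nabla Q|=(2+o(1))r,\qquad (2-o(1))g\le\Hess Q\le O(r)g,\\
|\nabla\triangle Q|=O(r^2),\qquad \triangle^2Q=o(r^2).
\end{gathered}
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{E:comp}, $(1-s\triangle)\jr^m\ge\frac12\jr^m$ for $m=1,2$ and $0<s\le s_0$, if $s_0$ is small. This yields a maximum principle for smooth symmetric $2$-tensors $\Theta$ with $|\Theta|=O(r)$, where $\triangle=\operatorname{tr}\nabla^2$ and $B\ge0$:
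\begin{equation}\label{E:mp}
(1-s\triangle)\Theta\le B\jr g\quad\text{implies}\quad\Theta\le2B\jr g .
\end{equation}
Otherwise, for small $\eta>0$, the function $\Theta(v,v)-2B\jr-\eta\jr^2$ has a positive maximum on the unit tangent bundle, at a vector $v$ over a point $x$. Extend $v$ by parallel transport along the geodesics from $x$. The resulting function on $M$ has a positive maximum at $x$, while $1-s\triangle$ applied to it is negative at $x$. This is impossible.

Solving Dirichlet problems in increasing balls, with a multiple of $s\jr$ as a barrier, we find a smooth $E_s$ with
\[
(1-s\triangle)E_s=s\triangle r^2,\qquad 0\le E_s\le Ns\jr .
\]
Set $Q_s=r^2+E_s$. Then $(1-s\triangle)Q_s=r^2$, $\triangle Q_s=E_s/s$ and $|\triangle E_s|\le N\jr$. From \eqref{E:grad} with $\rho=\sqrt s$,
\begin{equation}\label{E:Es}
|\nabla E_s|\le N\sqrt s\,\jr .
\end{equation}

Let $\Theta=\Hess Q_s$. The Schauder estimates, applied to $Q_s-Q_s(x)$ near each point $x$, show that $B_s=\sup|\Theta|/\jr$ is finite. The tensor $\triangle\Hess Q_s-\Hess\triangle Q_s$ is a sum of contractions of $\Riem\otimes\Theta$ and $\nabla\Riem\otimes\nabla Q_s$. Therefore
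\[
|(1-s\triangle)\Theta-\Hess r^2|\le Ns(B_s+1)\jr .
\]
By \eqref{E:mp} for $\pm\Theta$, we have $B_s\le N+NsB_s$. So $B_s\le N$ after decreasing $s_0$. Applying \eqref{E:mp} to $2g-\Theta$, we then get
\begin{equation}\label{E:Hs}
(2-Ns\jr)g\le\Hess Q_s\le N\jr g .
\end{equation}

Next, $v=\triangle Q_s$ is $O(r)$ and solves $(1-s\triangle)v=\triangle r^2$. Fix $x_0$ and write $d=d(x_0,\cdot)$, so that $\triangle d^2\le N_1(1+d^2)$ with $N_1$ independent of $x_0$. We may assume that $N_1s_0\le\frac12$. Then $\psi=\e+2N_\e(d^2+N_1s)$ satisfies $(1-s\triangle)\psi\ge\e+N_\e d^2$. By \eqref{E:uc}, the two functions
\[
\pm\left(v-\triangle r^2(x_0)\right)-\langle r(x_0)\rangle\psi
\]
are subsolutions of $1-s\triangle$. They tend to $-\infty$ at infinity, so they are non-positive. Evaluating at $x_0$ and using $s\triangle^2Q_s=v-\triangle r^2$, we obtain
\begin{equation}\label{E:bis}
|\triangle^2Q_s|\le\frac{\omega(s)}s\,\jr,
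\end{equation}
where $\omega$ is positive and non-decreasing, and $\omega(s)\to0$ as $s\to0$.

It remains to let $s$ depend on $r$. Set $\eta_j=\omega(2^{-j})^{1/2}$ and $s_j=2^{-j}\eta_j$. Fix a large integer $J$, and write $Q^j=Q_{s_j}$ for $j\ge J$ and $Q^{J-1}=r^2$. For $j\ge J$ and $r$ comparable to $2^j$, the estimates above and \eqref{E:grad} give
\begin{equation}\label{E:Qj}
\begin{gathered}
0\le Q^j-r^2\le N\eta_j,\qquad|\nabla Q^j-\nabla r^2|\le N2^{j/2},\\
(2-N\eta_j)g\le\Hess Q^j\le N2^jg,\qquad|\nabla\triangle Q^j|\le N4^j,\qquad|\triangle^2Q^j|\le N\eta_j4^j .
\end{gathered}
\end{equation}
Let $0\le\chi\le1$ be smooth, with $\chi=0$ in $(-\infty,1]$ and $\chi=1$ in $[2,+\infty)$. With $P=Q_{s_0}$ and $\chi_j=\chi(4^{-j}P)$, define
\[
Q=r^2+\sum_{j\ge J}\chi_j\left(Q^j-Q^{j-1}\right).
\]
Then $Q=r^2$ where $P\le4^J$, and $Q=(1-\chi_j)Q^{j-1}+\chi_jQ^j$ where $4^j\le P\le4^{j+1}$. The quantities $\nabla P$, $\Hess P$, $\nabla\triangle P$ and $\triangle^2P$ are $O(r)$. The chain rule and Bochner's formula
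\begin{multline}\label{E:bochner}
\triangle(\nabla v\cdot\nabla w)=\nabla\triangle v\cdot\nabla w+\nabla v\cdot\nabla\triangle w\\
+2\langle\Hess v,\Hess w\rangle+2\operatorname{Ric}(\nabla v,\nabla w)
\end{multline}
then bound $\nabla\chi_j$, $\Hess\chi_j$, $\nabla\triangle\chi_j$ and $\triangle^2\chi_j$ by $N2^{-j}$. By \eqref{E:Qj}, the terms in which $\chi_j$ is differentiated contribute at most $N2^{-j/2}$ to $\nabla Q$ and to $\Hess Q$. By \eqref{E:bochner}, they contribute at most $N2^j$ to $\triangle^2Q$ when $j>J$. With \eqref{E:grad}, this proves \eqref{E:Q2}. It also proves \eqref{E:Q1} if $J$ is large enough.
\end{proof}

From now on $q=1+Q$. For a smooth function $h$ of one variable, set $h^*=\max_{1\le j\le4}q^{j-1}|h^{(j)}(q)|$. The chain rule, \eqref{E:Q2} and \eqref{E:bochner} give
\begin{equation}\label{E:chain}
|\triangle h(q)|\le Nq^{1/2}h^*,\qquad|\triangle^2h(q)|\le\kappa\,q\,h^*,
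\end{equation}
where $\kappa$ is a bounded function on $M$, independent of $h$, which tends to zero at infinity.

For a smooth real function $\varphi(x,t)$, we split the conjugated operator into its symmetric and skew-symmetric parts as in \cite{EKPV1} and \cite{EKPV2}:
\[
e^\varphi Le^{-\varphi}=\partial_t-\cS-\cA,\quad\cS=\varphi_t-i\left(2\nabla\varphi\cdot\nabla+\triangle\varphi\right),\quad\cA=i\left(\triangle+|\nabla\varphi|^2\right).
\]
Let $\gamma(t)$ be smooth and positive, let $v$ be in $C_0^\infty(M\times(0,T))$ and set $f=e^\varphi v$. Integration by parts gives
\begin{equation}\label{E:comm}
\begin{aligned}
(\cS f,f)&=\int_M\varphi_t|f|^2+2\nabla\varphi\cdot\im(\overline f\nabla f),\\
(\cS_tf+[\cS,\cA]f,f)&=\int_M4\Hess\varphi(\nabla f,\nabla\overline f)+4\nabla\varphi_t\cdot\im(\overline f\nabla f)\\
&\quad+\int_M\left(\varphi_{tt}+4\Hess\varphi(\nabla\varphi,\nabla\varphi)-\triangle^2\varphi\right)|f|^2 .
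\end{aligned}
\end{equation}
Keeping only the cross term in $\|(\partial_t-\cA)f-\cS f\|^2$, we get
\begin{equation}\label{E:carl}
\int_0^T\gamma\,\|e^\varphi Lv\|^2dt\ge\int_0^T\left(\gamma\,\cS_tf+\gamma\,[\cS,\cA]f+\dot\gamma\,\cS f,f\right)dt .
\end{equation}

To use these formulae for rough functions we mollify in time only. If $v_\de$ is the mollification of $v$, then $\triangle v_\de=i((Lv)_\de-\partial_tv_\de)$. So $v_\de$ is smooth in $t$ with values in $H^2_{loc}(M)$, and $\triangle v_\de$ inherits the weighted bounds of $v$ and $Lv$. By Caccioppoli's inequality so does $\nabla v_\de$, up to a factor $1+|\nabla\varphi|$ for the weight $e^\varphi$.

In particular, suppose that $|\varphi_t|+|\nabla\varphi|\le Nq$. An inequality between weighted $L^2$-norms of $v$ and $Lv$, such as \eqref{E:C1} or \eqref{E:C2} below, then extends from $C_0^\infty$ to all $v$ which vanish for $t$ near $0$ and $T$ and satisfy
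\begin{equation}\label{E:adm}
e^{\varphi+\eta r^2}\left(|v|+|Lv|\right)\in L^2(M\times(0,T)),\ \text{for some}\ \eta>0 .
\end{equation}
To see this, apply it to $v_\de$ times a cut-off function of $r/\rho$, whose gradient and Laplacian are bounded by \eqref{E:comp}. Then let $\rho\to+\infty$ and $\de\to0$.

Lemma \ref{L:DG} is the Davies--Gaffney estimate for complex times, see \cite{Da} and \cite{CS}. We include its short proof.

\begin{lemma}\label{L:DG}
Let $\re z>0$, and let $\psi\ge0$ be Lipschitz with $|\nabla\psi|\le\lambda$. Then
\begin{equation}\label{E:DG1}
\|e^\psi e^{z\cH}w\|\le\exp\left(\frac{\lambda^2|z|^2}{\re z}+\|V_1\|_\infty\re z\right)\|e^\psi w\| .
\end{equation}
Moreover, for $b,\rho>0$,
\begin{equation}\label{E:DG2}
\|e^{z\cH}w\|_{L^2(r>\rho)}\le\exp\left(-\frac{\rho^2}{1/b+4|z|^2/\re z}+\|V_1\|_\infty\re z\right)\|e^{br^2}w\| .
\end{equation}
\end{lemma}

\begin{proof}
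By truncation we may take $\psi$ bounded. With $f=e^\psi e^{sz\cH}w$,
\[
\tfrac12\partial_s\|f\|^2\le\re z\left(-\|\nabla f\|^2+(\lambda^2+\|V_1\|_\infty)\|f\|^2\right)+2\lambda|\im z|\,\|f\|\|\nabla f\| .
\]
Maximize in $\|\nabla f\|$ and integrate over $0\le s\le 1$ to get \eqref{E:DG1}. For \eqref{E:DG2}, take $\psi=\lambda r$, use $\lambda r\le br^2+\lambda^2/4b$ and optimize in $\lambda$.
\end{proof}

We turn to polynomial weights. Their logarithms are not convex, but the defect lies in the direction that $\cS$ controls.

\begin{lemma}\label{L:poly}
Let $k\ge\frac{11}{20}$, $1\le R\le+\infty$ and
\[
\varphi=k\log q-\tfrac1{10}\log(1+q/R).
\]
Let $f$ be a $C^1$ function of $t$ with values in the domain of $\triangle$, and set $G=\partial_tf-\cS f-\cA f$ and $D=(\cS f,f)$. Then $\partial_t\|f\|^2=2D+2\re(G,f)$ and, for each $\e>0$,
\begin{equation}\label{E:D}
\dot D\ge\left(2-\tfrac1k\right)\|\cS f\|^2+2\re(\cS f,G)-\int_M\Psi|f|^2,
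\end{equation}
where $\Psi=\e k+(81k^3+N_\e k)q^{-2}$ and $N_\e$ depends only on $\e$ and $M$.
\end{lemma}

\begin{proof}
Write $\varphi=h(q)$ and $m=qh'(q)$. Then $\frac9{20}\le\frac9{11}k\le m\le k$, $q^2h''\ge-m-\frac1{40}$ and $h^*\le Nk/q$. By \eqref{E:Q1}, $\Hess Q\ge dq\otimes dq/3q$. Hence
\[
\Hess\varphi\ge-\left(\frac{2m}3+\frac1{40}\right)\frac{dq\otimes dq}{q^2}\ge-\frac9{10k}\,d\varphi\otimes d\varphi .
\]
Since $|2\nabla\varphi\cdot\nabla f|^2\le\frac{10}9|\cS f|^2+10|\triangle\varphi|^2|f|^2$ and $|\nabla\varphi|^2\le9k^2/2q$, formula \eqref{E:comm} gives
\[
2\re(\cS f,\cA f)\ge-\frac1k\|\cS f\|^2-\int_M\left(\frac{81k^3}{q^2}+\frac9k|\triangle\varphi|^2+|\triangle^2\varphi|\right)|f|^2 .
\]
This holds in the whole domain of $\triangle$, because $\nabla\varphi$, $\Hess\varphi$ and $\triangle^2\varphi$ are bounded and $C_0^\infty(M)$ is a core. By \eqref{E:chain}, the function in parentheses is at most $\Psi$. To finish, substitute $\partial_tf=\cS f+\cA f+G$ in $\partial_t\|f\|^2=2\re(\partial_tf,f)$ and in $\dot D=2\re(\cS f,\partial_tf)$.
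\end{proof}

The next proof follows the frequency function computation in \cite[Lemma 2]{EKPV1}.

\begin{lemma}\label{L:moments}
Given $K\ge1$ and $\e>0$, there is $k_0=k_0(K,\e,T,M)$ with the following property. Let $v$ be in $C([0,T],L^2(M))$, with $\|v(t)\|\le K$ and with $\|q^jv(t)\|$ bounded in $[0,T]$ for each $j$. Let $k\ge k_0$, $c>0$ and
\[
y(t)=\left(\|q^kv(t)\|^2+c^2\right)^{1/2k},\qquad\Lambda=k^2c^{-1/k}.
\]
If $\|q^kLv(t)\|\le Ky(t)^k$ for almost every $t$, then
\[
y(t)\le\left(1-\tfrac tT\right)y(0)+\tfrac tT\,y(T)+50\Lambda\,t(T-t)+\e\left(y(0)+y(T)+\Lambda\right).
\]
\end{lemma}

\begin{proof}
The function $q^kv$ is continuous in $t$ with values in $L^2(M)$. For small $\de$, the mollification $v_\de$ therefore satisfies the hypotheses in $[\de,T-\de]$, with $2K$ in place of $K$. It suffices to argue for $v_\de$ and let $\de\to0$. So we may apply Lemma \ref{L:poly} to $f=q^kv$, with $R=+\infty$ and with a small $\e'$ in place of $\e$.

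Set $H=\|f\|^2+c^2$ and $\nu=D/H$. In $L^2(M)\oplus\C$, the vector $X=(\cS f-\nu f)\oplus(-\nu c)$ is orthogonal to $f\oplus c$. Thus $\|\cS f\|^2=\nu^2H+\|X\|^2$. For $k\ge1$, \eqref{E:D} gives
\[
\dot\nu+\frac{\nu^2}k\ge\frac1H\left(\|X\|^2-2\|X\|\|G\|-\int_M\Psi|f|^2\right)\ge-4K^2-\frac1H\int_M\Psi|f|^2 .
\]
By H\"older's inequality, $H^{-1}\int_Mq^{-2}|f|^2\le K^{2/k}y^{-2}$. Define
\[
z(t)=y(t)\exp\left(-\frac1k\int_0^t\frac{\re(G,f)}H\,ds\right).
\]
Then $|\log(z/y)|\le2KT/k$, $\dot z=\nu z/k$ and $\ddot z=(\dot\nu+\nu^2/k)z/k$. Since $y\ge c^{1/k}$, for large $k$ we have
\[
\ddot z\ge-2\e'z-100k^2/y\ge-2\e'z-100\Lambda .
\]
It follows that
\[
z(t)\le\left(1-\tfrac tT\right)z(0)+\tfrac tT\,z(T)+t(T-t)\left(\e'\max z+50\Lambda\right).
\]
If $\e'T^2\le1$, this shows that $\max z\le2z(0)+2z(T)+25T^2\Lambda$. Insert this bound in the last inequality, and take first $\e'$ small and then $k$ large.
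\end{proof}

We can now obtain a first Gaussian rate. It is not optimal inside $[0,T]$, but it has the right values at the two ends.

\begin{lemma}\label{L:start}
Let $u$ in $C([0,T],L^2(M))$ satisfy \eqref{E:eq} and \eqref{E:decay}, and let \textup{(A)} or \textup{(B)} hold. Set
\[
\theta(t)=\left(1-\tfrac tT\right)\beta^2+\tfrac tT\,\alpha^2+\frac{400\,t(T-t)}{\min(\alpha^2,\beta^2)}\,.
\]
Then $\sup_{[0,T]}\|e^{r^2/(\theta(t)+\e)}u(t)\|$ is finite for every $\e>0$.
\end{lemma}

\begin{proof}
We first show that, for every $k$,
\begin{equation}\label{E:mom}
\sup_{[0,T]}\|q^ku(t)\|<+\infty .
\end{equation}

Assume (A). We regularize with the heat flow, as in \cite{EKPV1}. For $0<\eta\le1$, set
\[
v(t)=e^{\eta\cH}u(t)=e^{(\eta+it)\cH}u(0)+i\int_0^te^{(\eta+i(t-s))\cH}(V_2u)(s)\,ds .
\]
The function $\log q$ is Lipschitz, so \eqref{E:DG1} shows that $\|q^jv(t)\|$ is bounded in $t$ for each $j$. Also $Lv=iV_1v+ie^{\eta\cH}(V_2u)$. Lemma \ref{L:moments} applies, with $K$ independent of $\eta$ and $k$, and with
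\[
c=1+\sup_{\eta,\,t}\|q^ke^{\eta\cH}(V_2u)(t)\| .
\]
By \eqref{E:DG1}, $c$ is finite, and $y(0)$ and $y(T)$ are bounded independently of $\eta$. Letting $\eta\to0$ gives \eqref{E:mom}.

Assume (B). For $w=\min(q^{1/2},R)$, the equation gives
\[
\partial_t\|wu\|^2\le N\|\nabla u\|\|wu\|+2\|V\|_\infty\|wu\|^2,
\]
with $N$ independent of $R$. So \eqref{E:mom} holds for $k=\frac12$. Suppose that it holds for the exponent $k-\frac1{20}\ge\frac12$. Take $\varphi$ as in Lemma \ref{L:poly} with $R$ finite, and set $f=e^\varphi u$ and $H=\|f\|^2$. Then $G=iVf$, and $f$ is in $C([0,T],L^2(M))$ because $e^\varphi\le R^{1/10}q^{k-1/10}$. After mollification in time, the function $H-2\int^t\re(G,f)$ has second derivative $2\dot D$. Since $2-\frac1k\ge\frac2{11}$, \eqref{E:D} gives $\dot D\ge-6\|G\|^2-\int_M\Psi|f|^2$. Integrating twice and removing the mollification,
\[
\max H\le H(0)+H(T)+\int_0^T\left(4\|G\|\|f\|+3T\|G\|^2+T\int_M\Psi|f|^2\right)dt .
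\]
With constants independent of $R$, we have
\[
\|G(t)\|\le\|V(t)\|_{L^\infty(r>\rho)}\|f(t)\|+N_{\rho,k},\qquad\int_M\Psi|f|^2\le2\e kH+N_{\e,k}.
\]
Since $V$ is bounded, (B) makes $\|V(t)\|_{L^\infty(r>\rho)}$ small in both $L^1(0,T)$ and $L^2(0,T)$ when $\rho$ is large. Taking also $\e$ small, we bound $\max H$ independently of $R$. Letting $R\to+\infty$ gives \eqref{E:mom} for $k$, and by induction for all $k$.

Now apply Lemma \ref{L:moments} to $v=u$, with $c^{1/k}=k\min(\alpha^2,\beta^2)/e$. Since $q^ke^{-q/\beta^2}\le(k\beta^2/e)^k$, condition \eqref{E:decay} gives $y(0)\le(1+o(1))k\beta^2/e$ as $k\to+\infty$. In the same way $y(T)\le(1+o(1))k\alpha^2/e$. As $50e^2<400$, for all large integers $k$ and all $t$,
\[
\|q^ku(t)\|\le(k/e)^k\left(\theta(t)+\tfrac\e2\right)^k\le k!\left(\theta(t)+\tfrac\e2\right)^k .
\]
Summing the exponential series proves the Lemma.
\end{proof}

Given a solution $u$ in $C([0,T],L^2(M))$ of \eqref{E:eq} with $V$ bounded, let $\cR(u)$ be the set of continuous functions $a$ on $[0,T]$ such that
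\[
e^{(a(t)-\eta)r^2}u\in L^2(M\times(0,T)),\ \text{for all}\ \eta>0 .
\]
This set is closed under uniform limits, and it contains every continuous function lying below one of its elements. Lemma \ref{L:start} shows that $1/\theta$ is in $\cR(u)$. The next Lemma is the improvement step.

\begin{lemma}\label{L:improve}
Let $a$ and $b$ be in $\cR(u)$. Assume that $a$ is smooth, $a>0$ and $F(a)>0$ in $[0,T]$, $a(0)<b(0)$ and $a(T)<b(T)$. Then $a+\e$ is in $\cR(u)$ for some $\e>0$.
\end{lemma}

\begin{proof}
For $R\ge1$, set
\[
\varphi=a(t)q+h(q),\qquad h(q)=-\e q+\frac{2\e q}{1+q/R}\,.
\]
Then $\varphi\le(a-\e)q+2\e R$, and $\varphi$ increases to $(a+\e)q$ as $R\to+\infty$. All the estimates below are uniform in $R$. We have $|h'|\le\e$ and $h^*\le N\e$. Thus, for small $\e$,
\[
\nabla\varphi=(a+h')\nabla Q,\qquad\Hess\varphi\ge(a-\e)\Hess Q-N\e g,\qquad\triangle^2\varphi=o(r^2).
\]
Take $\gamma=1/a$ in \eqref{E:carl}. By \eqref{E:comm}, the integrand on its right hand side is $1/a$ times
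\begin{multline*}
I=4\Hess\varphi(\nabla f,\nabla\overline f)+\left(4\nabla\varphi_t-\tfrac{2\dot a}a\nabla\varphi\right)\cdot\im(\overline f\nabla f)\\
+\left(\varphi_{tt}-\tfrac{\dot a}a\varphi_t+4\Hess\varphi(\nabla\varphi,\nabla\varphi)-\triangle^2\varphi\right)|f|^2 .
\end{multline*}
From \eqref{E:Q2},
\begin{multline*}
I\ge8a|\nabla f|^2-4|\dot a|\,r|f||\nabla f|+\left(\ddot a-\tfrac{\dot a^2}a+32a^3\right)r^2|f|^2\\
-(N\e+o(1))\left(|\nabla f|^2+r^2|f|^2\right).
\end{multline*}
The first line is a quadratic form in $|\nabla f|$ and $r|f|$ with determinant $8a^2F(a)$, so it is positive definite. Hence, for small $\e$, there are $c,\rho>0$ such that $I\ge cq|f|^2$ where $r\ge\rho$. Where $r\le\rho$, \eqref{E:Q1} gives $\Hess\varphi\ge ag$, and $\varphi$ and all the coefficients of $I$ are bounded. So $I\ge-N|v|^2$ there. We conclude that
\begin{equation}\label{E:C1}
\iint q\,e^{2\varphi}|v|^2\le N\iint e^{2\varphi}|Lv|^2+N\iint|v|^2 .
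\end{equation}

Choose $\e$ so small that also $a+\e<b$ at $t=0$ and $t=T$. Take $0\le\zeta\le1$ in $C_0^\infty(0,T)$ such that $a+\e<b$ in the closure of $\{\zeta<1\}$. The function $v=\zeta u$ satisfies \eqref{E:adm} because $a$ is in $\cR(u)$, and $Lv=iVv+\dot\zeta u$. Outside a fixed ball, the term $Vv$ is absorbed by the left hand side of \eqref{E:C1}. Therefore
\[
\iint e^{2\varphi}|\zeta u|^2\le N\iint e^{2(a+\e)q}|\dot\zeta u|^2+N\iint|u|^2 .
\]
The right hand side is independent of $R$, and it is finite because $b$ is in $\cR(u)$. Letting $R\to+\infty$, we find that $e^{(a+\e)q}\zeta u$ is in $L^2$. So is $e^{(a+\e)q}(1-\zeta)u$, by the choice of $\zeta$.
\end{proof}

The last Lemma treats the case in which the rate blows up.

\begin{lemma}\label{L:end}
Let $0<t_0<T$ and $c>0$. If $\cR(u)$ contains an increasing sequence $a_j$ which converges pointwise to $c/(t-t_0)^2$, then $u\equiv0$.
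\end{lemma}

\begin{proof}
For $0<\de\le\frac12$ and $|t-t_0|\le\frac12$, set $a=K((t-t_0)^2+\de^2)^{-1/2}$ and $\varphi=aQ$. Then $a\ge K$, $|\dot a|\le a^2/K$ and $|\ddot a|\le2a^3/K^2$. Lemma \ref{L:Q} gives $|\triangle^2Q|\le N(1+|\nabla Q|^2)$. By \eqref{E:Q1} and \eqref{E:comm}, if $K$ is large in terms of $M$,
\[
(\cS_tf+[\cS,\cA]f,f)\ge a\|\nabla f\|^2+a^3\|f\nabla Q\|^2-Na\|f\|^2\ge a^2\|f\|^2 .
\]
In the last step we used
\[
\tfrac32\|f\|^2\le\int_M\triangle Q\,|f|^2\le2\|\nabla f\|\|f\nabla Q\| .
\]
With $\gamma\equiv1$ in \eqref{E:carl}, we obtain
\begin{equation}\label{E:C2}
K^2\iint e^{2\varphi}|v|^2\le\iint e^{2\varphi}|Lv|^2,
\end{equation}
when $v$ is supported in $|t-t_0|\le\frac12$.

Fix such a $K\ge2\|V\|_\infty$, and fix $0<\tau<\min(\frac12,c/K,t_0,T-t_0)$. Let $\zeta$ in $C_0^\infty(t_0-\tau,t_0+\tau)$ equal $1$ near $t_0$. By compactness, for each $\de$ there is $j$ with $a<a_j$ in $[t_0-\tau,t_0+\tau]$. So $v=\zeta u$ satisfies \eqref{E:adm}, and \eqref{E:C2} gives
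\[
\iint e^{2aQ}|\zeta u|^2\le N\iint e^{2KQ/|t-t_0|}|\dot\zeta u|^2 .
\]
The right hand side is finite, because $K/|t-t_0|<a_j$ in the support of $\dot\zeta$ for some $j$. Letting $\de\to0$, we see that for each $\rho>0$ the function
\[
e^{2K\rho^2/|t-t_0|}\|u(t)\|^2_{L^2(r>\rho)}
\]
is integrable near $t_0$. By continuity $u(t_0)=0$. Duhamel's formula and Gronwall's inequality then give $u\equiv0$.
\end{proof}

\section{Proofs of Theorems \ref{T:main}--\ref{T:nls}}

\begin{proof}[Proof of Theorems \ref{T:main} and \ref{T:interior}]
Fix $\alpha_1>\alpha$ and $\beta_1>\beta$. In the case of Theorem \ref{T:main}, choose them so that $T/\alpha_1\beta_1>1/4$. For $p>-\alpha_1\beta_1$, set
\begin{equation}\label{E:ap}
a_p(t)=\frac{T^2}{\beta_1^2(T-t)^2+2p\,t(T-t)+\alpha_1^2t^2}\,.
\end{equation}
These functions are smooth and positive in $[0,T]$, and they depend continuously on $p$ in the uniform norm. As $p\to+\infty$, they decrease to zero in $(0,T)$. If $1/a=At^2+2Bt+C$, a calculation with \eqref{E:F} gives $F(a)=2a^2(16-AC+B^2)$. For $a_p$ we have
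\begin{equation}\label{E:disc}
AC-B^2=(\alpha_1^2\beta_1^2-p^2)/T^2 .
\end{equation}
Therefore $F(a_p)>0$ for all $p>p_*$, where
\[
p_*=\begin{cases}-\alpha_1\beta_1,&\text{if}\ T/\alpha_1\beta_1>1/4,\\[2pt]
\sqrt{\alpha_1^2\beta_1^2-16T^2},&\text{otherwise.}\end{cases}
\]

By Lemma \ref{L:start}, $b=1/\theta$ is in $\cR(u)$. For every $p$,
\[
a_p(0)=\beta_1^{-2}<b(0),\qquad a_p(T)=\alpha_1^{-2}<b(T).
\]
By compactness, $a_p<b$ in $[0,T]$ when $p$ is large, and then $a_p$ is in $\cR(u)$. Let $p_0$ be the infimum of the $p>p_*$ for which $a_p$ is in $\cR(u)$, and suppose that $p_0>p_*$. Then $a_{p_0}$ is in $\cR(u)$, and by Lemma \ref{L:improve} so is $a_{p_0}+\e$ for some $\e>0$. But $a_p\le a_{p_0}+\e$ for $p$ slightly below $p_0$, which is a contradiction. Thus
\[
a_p\in\cR(u),\ \text{for all}\ p>p_* .
\]

In the case of Theorem \ref{T:main}, as $p$ decreases to $-\alpha_1\beta_1$, the functions $a_p$ increase to
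\[
\frac{T^2}{(\alpha_1+\beta_1)^2(t-t_0)^2}\,,\qquad t_0=\frac{\beta_1T}{\alpha_1+\beta_1}\,.
\]
Lemma \ref{L:end} shows that $u\equiv0$.

In the case of Theorem \ref{T:interior}, let $p\to p_*$, and then $\alpha_1\to\alpha$ and $\beta_1\to\beta$. We find that the function $a$ in the statement is in $\cR(u)$. Given $0<\e<\min a$, it follows that $\|e^{(a(t)-\e)r^2}u(t)\|$ is finite for almost every $t$. It is finite for $t=0$ and $t=T$ by \eqref{E:decay}. Take a partition of $[0,T]$ formed by such times, and apply Lemma \ref{L:start} in each of its intervals. As the mesh tends to zero, the resulting functions $\theta$ converge uniformly to $1/(a-\e)$. A sufficiently fine partition therefore gives
\[
\sup_{[0,T]}\|e^{(a(t)-2\e)r^2}u(t)\|<+\infty .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:sharp}]
Since $w$ has compact support, $b$ is arbitrary in \eqref{E:DG2}. This gives the finiteness for $a<\re\frac1{4z}$. The function $e^{(z+it)\cH}w$ is a non-zero solution of $\partial_tu=i\cH u$ for all real $t$, and
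\[
|t|\left(\re\frac1{4z}\,\re\frac1{4(z+it)}\right)^{1/2}=\frac14\left|\sin\left(\arg(z+it)-\arg z\right)\right| .
\]
The supremum of the right hand side over $t$ is $1/4$. If $\|e^{ar^2}e^{z\cH}w\|$ were finite for some $a>\re\frac1{4z}$, Theorem \ref{T:main} between the times $0$ and a suitable $t$ would make this solution vanish.

Now let $T/\alpha\beta<1/4$. Take $\alpha_1<\alpha$ and $\beta_1<\beta$ with $T/\alpha_1\beta_1<1/4$, and let $p=(\alpha_1^2\beta_1^2-16T^2)^{1/2}$ in \eqref{E:ap}. By \eqref{E:disc}, $AC-B^2=16$. So there are $s>0$ and $t_0\in\R$ such that
\[
a_p(t)=\frac s{4\left(s^2+(t-t_0)^2\right)}=\re\frac1{4(s+i(t-t_0))}\,.
\]
Then $u(t)=e^{(s+i(t-t_0))\cH}w$ satisfies \eqref{E:decay}. Its exact Gaussian rate at time $t$ is $a_p(t)$. This tends to the rate in Theorem \ref{T:interior} as $\alpha_1\to\alpha$ and $\beta_1\to\beta$, which proves the optimality claimed after that Theorem.
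\end{proof}

\begin{proof}[Proof of Theorem \ref{T:spectral}]
Choose $s_1<s$ with $as_1>1/4$. For $\rho>0$, the restriction of $e^{z\cH}w$ to $\{r>\rho\}$ is a holomorphic $L^2$-valued function in $\re z>-s$. It is bounded on compact sets, uniformly in $\rho$. By \eqref{E:DG2}, its norm is at most $Ne^{-c\rho^2}$ in $|z-1|\le\frac12$, for some $c>0$. Hadamard's three circles theorem gives the same bound at $z=-s_1$, with a smaller $c$. Hence $w_1=e^{-s_1\cH}w$ has $\|e^{br^2}w_1\|<+\infty$ for some $b>0$.

Let $u(t)=e^{it\cH}w=e^{(s_1+it)\cH}w_1$. By \eqref{E:DG2}, $u$ satisfies \eqref{E:decay} for every $T>0$, with
\[
\beta^2=1/a,\qquad\alpha^2=1+1/b+4s_1+4T^2/s_1 .
\]
As $T\to+\infty$, $T/\alpha\beta$ tends to $\sqrt{as_1}/2>1/4$. Theorem \ref{T:main} gives $w\equiv0$.

When $as<1/4$, apply $e^{s\cH}$ to any non-zero function in $L^2(M)$ with compact support. By Theorem \ref{T:sharp}, the result is a counterexample.
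\end{proof}

\begin{proof}[Proof of Theorem \ref{T:nls}]
The difference $u=u_1-u_2$ solves \eqref{E:eq}, with $V=-(\mathcal N(u_1)-\mathcal N(u_2))/u$ where $u\ne0$ and $V=0$ elsewhere. The trajectories of $u_1$ and $u_2$ are compact in $C_0(M)$, and $d\mathcal N(0)=0$. So $V$ is bounded and tends to zero at infinity, uniformly in $t$. Thus (B) holds and Theorem \ref{T:main} applies.
\end{proof}

\begin{remark}
Some bound on the curvature is necessary. Give $\R^n$ the metric $dr^2+h(r)^2d\omega^2$, with $h=re^{r^2/(n-1)}$. Since $h''\ge0$ and $h'\ge1$, this is a Cartan--Hadamard manifold, and its curvature is $O(r^2)$. Here $\triangle r=(n-1)/r+2r$, so $u=e^{-2nit-r^2}$ is a free wave. The volume density is $r^{n-1}e^{r^2}$, and $u$ satisfies \eqref{E:decay} with $\alpha=\beta=2$ for every $T$. We do not know whether the bound on $\nabla\Riem$ in \eqref{E:bg} can be removed.
\end{remark}

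\begin{remark}
The errors in \eqref{E:Q2} are absorbed by the strict positivity of $F(a)$. For this reason the argument says nothing about uniqueness at the end-point $T/\alpha\beta=1/4$, where it already fails in $\R^n$ for some potentials \cite[Theorem 2]{EKPV2}, and it does not give $\e=0$ in Theorem \ref{T:interior}. The $H^1$ assumption in (B), which is not needed in \cite{EKPV2}, is used only to obtain \eqref{E:mom} for $k=\frac12$.
\end{remark}

\end{document}
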